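# On the generic lack of selection and anomalous dissipation for bounded vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for an open and dense set of bounded divergence-free vector fields in the uniform topology, smooth divergence-free regularisation fails to select a solution of the continuity equation for every non-constant bounded initial datum. For these fields the material derivative alone satisfies a Poincaré inequality, and any two bounded states with the same mean are joined by a weak solution. We also prove that anomalous dissipation can be stable under all small uniform perturbations of the field, and that it holds on an open and dense set of almost everywhere continuous fields.

## 1. Introduction

Let $d\ge2$ and $\Omega=(0,T)\times\mathbb T^d$. Let $\mathcal X$ be the Banach space of fields $b\in L^\infty(\Omega;\mathbb R^d)$ with $\operatorname{div}_xb=0$, equipped with the $L^\infty$ norm. This paper concerns the behaviour of
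$$\partial_t\rho+\operatorname{div}_x(b\rho)=0,\qquad \rho(0,\cdot)=\bar\rho,\tag{IVP}$$
for a typical $b\in\mathcal X$.

**Definition 1.1.** A *bounded weak solution* along $b$ is a distributional solution of (IVP) in $C([0,T];w^*\text{-}L^\infty(\mathbb T^d))$. A *regularisation* of $b$ is a uniformly bounded sequence of smooth divergence-free fields converging to $b$ in $L^1(\Omega)$.

For Sobolev and $BV$ fields, bounded weak solutions are unique, and every regularisation converges to them [13, 2]. Depauw [12] showed that uniqueness fails in $\mathcal X$. Ciampa, Crippa and Spirito [8], and then De Lellis and Giri [11] for bounded fields, found regularisations with different limits. Convolution and vanishing diffusivity can also fail to select [10, 17]. On the positive side, Pitcho [22] gave a selection principle for fields which are $BV$ away from a closed countable set of times.

Pitcho [21] proved that the lack of selection occurs on a dense set of fields in $L^p_tW^{s,p}_x$, and asked whether such a set can be a dense $G_\delta$. Galeati, Giovagnini and Sorella [15] have since obtained a dense set in $L^q_tC^\alpha_x$ for the zero-noise limit. The known category theorems point the other way. Uniqueness is generic for continuous fields by Orlicz [20], and in $L^p$ with $p<\infty$ by Lions [19]; see also [5, 9]. Those theorems rely on the density of smooth fields, so they do not cover $\mathcal X$, the class in which the selection problem of [21] is posed. In $\mathcal X$ the conclusion is reversed.

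**Theorem 1.2.** *There is an open and dense set $\mathcal U\subset\mathcal X$ such that every $b\in\mathcal U$ has the following properties.*

1. *For each $t\in(0,T]$ there is $C$ such that every smooth $f$ satisfies*
$$\inf_{c\in\mathbb R}\ \max_{0\le s\le t}\|f(s)-c\|_{L^1}\le C\int_0^t\|\partial_sf+b\cdot\nabla f\|_{L^1}\,ds .$$
2. *For each $t\in(0,T]$ and all $\rho_0,\rho_1\in L^\infty(\mathbb T^d)$ with the same mean, some bounded weak solution satisfies $\rho(0)=\rho_0$ and $\rho(t)=\rho_1$.*
3. *For every non-constant $\bar\rho\in L^\infty(\mathbb T^d)$, infinitely many solutions of (IVP) are limits in $C([0,T];w^*\text{-}L^\infty)$ of the solutions with datum $\bar\rho$ along a regularisation of $b$.*
4. *For any Borel representative of $b$, more than one integral curve starts from almost every point.*

The same construction applies to the problem
$$\partial_t\rho^\nu+\operatorname{div}_x(b\rho^\nu)=\nu\Delta\rho^\nu,\qquad\rho^\nu(0,\cdot)=\bar\rho\in L^\infty(\mathbb T^d).\tag{$\nu$-IVP}$$
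Write $D_\nu=\nu\int_\Omega|\nabla\rho^\nu|^2$. Fields with anomalous dissipation, for which $D_\nu$ does not tend to zero with $\nu$, were constructed in [14, 10, 4, 7, 16], among other works. Li [18] studied the stability of one construction under certain geometric deformations. To our knowledge, no open set of such fields was known.

Let $\mathcal X_{ae}\subset\mathcal X$ be the closed subspace of fields having a representative which is continuous at almost every point. It contains the continuous fields and Depauw's field.

**Theorem 1.3.**

1. *Every neighbourhood in $\mathcal X$ of a continuous field contains an open ball $\mathcal B$ for which there is $c>0$ with*
$$D_\nu\ge c\,\Big\|\bar\rho-\int\bar\rho\Big\|_{L^2}^2\qquad\text{for all }b\in\mathcal B,\ \bar\rho\in L^\infty(\mathbb T^d),\ \nu>0 .$$
2. *There is an open set $\mathcal V\subset\mathcal X$, with $\mathcal V\cap\mathcal X_{ae}$ dense in $\mathcal X_{ae}$, such that $\liminf_{\nu\downarrow0}D_\nu>0$ for every $b\in\mathcal V$ and every $\bar\rho$ whose law $\bar\rho_\#\mathscr L^d$ is not purely atomic. This includes every non-constant $C^1$ datum.*

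**Remark 1.4.** The uniform topology is essential. Consider a complete space of fields which embeds in $L^1$ and in which smooth fields are dense, such as $L^p_tW^{s,p}_x$ with $p<\infty$. For smooth $\varphi$ and $j\ge1$, consider the fields $b$ admitting a smooth $f$ with $f(T)=0$ and $\|\partial_tf+b\cdot\nabla f-\varphi\|_{L^1}<1/j$. They form an open set containing the smooth fields. Intersecting over $j$ and a countable dense set of $\varphi$ gives a dense $G_\delta$ on which bounded weak solutions are unique, by duality. Thus the question of [21] has a negative answer in those spaces and a positive answer in $\mathcal X$.

**Remark 1.5.** We do not know whether $\mathcal V$ can be taken dense in all of $\mathcal X$. We also leave open whether the two particular schemes given by convolution and by vanishing diffusivity converge for generic $b\in\mathcal X$.

### 1.1. Outline of ideas

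In a single cascade such as Depauw's, a small perturbation can spoil a fixed fraction of the mixing at every scale, and these losses accumulate. We use a branching cascade instead.

Our building block stirs a region and leaves many small cells free for the next generation. If a function is almost transported and oscillates on the region, then its oscillations on the cells add up to at least four times as much. This gain is possible because a cell cannot remove an oscillation without paying an error in the equation, so the same oscillation is observed many times. The estimate tolerates small perturbations of the field, and arbitrary bounded modifications inside the cells. All generations have the same speed, so one tolerance serves at every scale.

A merely measurable field is not close to a constant on every small cube. We postpone the exceptional cubes to later generations, in such a way that the resulting losses are summable.

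The link between uniqueness and smooth approximate solutions is due to Bouchut and Crippa [6]. Repeating a block at many times and scales also underlies [16]. The rearrangements in Sections 2.4 and 5 follow ideas of Shnirelman [23] and Depauw [12], and we compose flows as in [21].

### 1.2. Plan of the paper

Section 2 contains preliminary estimates, and Section 3 the building block. In Section 4 we perturb an arbitrary field and prove parts 1, 2 and 4 of Theorem 1.2. Part 3 is proved in Section 5, and Theorem 1.3 in Section 6.

## 2. Preliminaries

We write $L_u=\partial_t+u\cdot\nabla$, where $\nabla$ is the spatial gradient. Balls $B_r$ are spatial. In Sections 2 and 3, $u\in\mathcal X$ satisfies $\|u\|_\infty\le1/2$, and $C$ depends only on $d$.

### 2.1. Oscillations

For $p\in\{1,2\}$, a spatial set $S$ and $K\subset\Omega$, put
$$\operatorname{osc}_p(f;S)=\frac1{|S|}\int_S\int_S|f(x)-f(y)|^p\,dx\,dy,$$
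$$\Delta^p_hf(x)=\frac1{|B_h|}\int_{B_h}|f(x+y)-f(x)|^p\,dy,\qquad N_p(f;K,h)=\frac1h\int_K\Delta_h^pf\,dx\,dt .$$
The quantity $\operatorname{osc}_p(f;S)$ lies between $\inf_c\int_S|f-c|^p$ and $2^p$ times this infimum.

Let $K^h=K+(\{0\}\times\bar B_h)$. For integers $m\ge1$, and for balls or cubes $S$ with $\operatorname{diam}S\ge h$, we have
$$N_1(f;K,h)\le N_1(f;K^h,h/m),\tag{2.1}$$
$$N_p(f;K,h)\le h^{p-1}\int_{K^h}|\nabla f|^p,\tag{2.2}$$
$$\operatorname{osc}_p(f;S)\le C\Big(\frac{\operatorname{diam}S}{h}\Big)^p\int_S\Delta^p_hf.\tag{2.3}$$
For (2.1), divide each increment into $m$ equal steps. For (2.2), integrate $\nabla f$ along segments. For (2.3), divide the segment between two points of $S$ into $\lceil\operatorname{diam}S/h\rceil$ equal steps. It will matter that the constant in (2.1) is exactly one.

### 2.2. Approximate solutions

We use two classes of functions $f$, each with a defect $\mu_r$ at scale $r$, which we regard as a measure on $\Omega$.

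* If $p=1$, then $f$ is smooth and $\mu_r=\mu=|L_uf|$.
* If $p=2$, then $f\in L^\infty(\Omega)\cap L^2_tH^1_x$ solves $L_uf=g+\operatorname{div}q$ with $g,q\in L^2$, and
$$\mu_r=\omega|g|+|q||\nabla f|+|q|^2/r,\qquad\omega=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f .$$

In the second case $f\in C_tL^2_x$, and for $\beta\in C^{1,1}$,
$$L_u\beta(f)=\beta'(f)g-\beta''(f)\,q\cdot\nabla f+\operatorname{div}(\beta'(f)q).\tag{2.4}$$

**Remark 2.1.** A linear inequality between $\operatorname{osc}_p$, $N_p$ and $\mu_r$, with $\mu_r$ on the larger side, holds for $p=1$ as soon as it holds for $p=2$. Indeed, let $H_\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eta,\infty)$. Apply the inequality to $H_\eta(f-\lambda)$, with $q=0$, and integrate in $\lambda$. The defects integrate to at most $|L_uf|$, while
$$|y-z|-\eta\le\int_{\mathbb R}|H_\eta(y-\lambda)-H_\eta(z-\lambda)|^2\,d\lambda\le|y-z| .$$
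Now let $\eta\to0$.

**Lemma 2.2.** *Let $p=2$, $|t-s|\le r$, $\Lambda\ge0$, and $\operatorname{ess\,inf}f\le c\le\operatorname{ess\,sup}f$. For $\beta(z)=(|z-c|-\Lambda)_+^2$ and concentric balls,*
$$\int_{B_R}\beta(f(t))\le\int_{B_{R+2r}}\beta(f(s))+2\mu_r\big([s\wedge t,s\vee t]\times B_{R+2r}\big).$$

**Proof.** By time reversal we may assume $s<t$. Test (2.4) with $\chi(t',x)=\chi_0(|x|+t'-s)$, where $\chi_0$ equals $1$ up to $R+r$, vanishes after $R+2r$, and is affine in between. Then $L_u\chi\le-|\nabla\chi|/2$. The claim follows from the bounds $|\beta'(f)|\le2\omega$, $|\beta''|\le2$ and $|\beta'||q|\le\beta/2+2|q|^2$. ∎

### 2.3. Bricks and cells

Put $a=d+2$ and $A=a+6$. Fix a power of two $k_0\ge2A$, and let $\tau=k_0^{-d}$. All dyadic lengths below are at most $1/(4k_0)$.

A *brick* is a closed dyadic space-time cube $R=J\times Q$. If $r$ is its side and $x_R$ is the centre of $Q$, put $R^*=J\times B_{Ar}(x_R)$. For fixed $r$ the sets $R^*$ have bounded overlap, and $R^*$ lies within distance $2Ar$ of every point of $R$.

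Since $Q+B_r\subset B_{dr}(x_R)$, Lemma 2.2 and Remark 2.1 give, for $p=1,2$ and all $s,t\in J$,
$$\int_Q\Delta_r^pf(t)\le C\operatorname{osc}_p\big(f(s);B_{ar}(x_R)\big)+C\mu_r(R^*).\tag{2.5}$$

Divide $J$ into $k_0^d$ open intervals of length $\tau r$, one for each class of cubes $Q$ modulo $k_0r\mathbb Z^d$. If $I$ is the interval assigned to $Q$, the *territory* of $R$ is $\mathcal T_R=I\times B_{Ar}(x_R)\subset R^*$. Distinct bricks of the same side have disjoint territories.

A *cell* is a triple $\mathsf C=(K,h,F)$, where $K$ is compact, $h$ is dyadic, and $F\subset\Omega$ is an open set containing the closed space-time $2Ah$-neighbourhood of $K$. We write $N_p(f;\mathsf C)=N_p(f;K,h)$. Oscillation is measured on $K$, and the field may be modified in $F$.

### 2.4. Rearrangements at bounded speed

**Lemma 2.3.** *Let a cube $S$ of side $l$ be divided into $n^d$ equal subcubes, let $\pi$ be a permutation of them, and let $\theta,\kappa>0$. There is a smooth divergence-free field, compactly supported in $(0,\theta)\times\mathring S$ and bounded by $Cl/\theta$, whose time-$\theta$ map $\Phi$ satisfies $|\Phi(Y)\triangle\pi(Y)|\le\kappa$ for every subcube $Y$.*

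**Proof.** Every permutation of the grid $\{1,\dots,n\}^d$ is a product of at most $2dn$ rounds, each made of disjoint transpositions of neighbours [1]. It therefore suffices to exchange the two unit cubes in $(-1,1)\times(-\frac12,\frac12)^{d-1}$, in unit time and at speed at most $C$, up to a set of arbitrarily small measure.

For even $k$, let $H=(x_1^k+(2x_2)^k)^{2/k}$. On $\{H<1\}$ we have $|\nabla H|\le4$, and this set exhausts the box as $k\to\infty$. By homogeneity, all nontrivial orbits of the planar field $\nabla^\perp H$ have the same period, equal to the area of $\{H<1\}$. By symmetry, the half-period map is $(x_1,x_2)\mapsto-(x_1,x_2)$.

Multiply the field by cutoffs in $H$ and in $x_3,\dots,x_d$, and reparametrise time. The result is smooth, compactly supported and divergence-free, and it performs the exchange outside a set of small measure. ∎

## 3. The building block

**Proposition 3.1.** *Let $0<\varepsilon\le1/8$. There are $\delta\in(0,\varepsilon]$ and $C_*$, depending only on $d$ and $\varepsilon$, with the following property. Let $R$ be a brick of side $r$ with $R^*\subset\Omega$, and let $v\in\mathbb R^d$ satisfy $|v|\le1/2$. Then there are a smooth divergence-free field $W$ with $|W|\le\varepsilon$, and finitely many cells $\mathsf C_i=(K_i,h_i,F_i)$ with $h_i\le r/2$, such that:*

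(a) *$\operatorname{supp}W$ and the $F_i$ are pairwise disjoint subsets of $\mathcal T_R$, with $|\partial F_i|=0$ and $\sum|F_i|\le|\mathcal T_R|/2$;*

(b) *if $u\in\mathcal X$, $\|u\|_\infty\le1/2$ and*
$$\int_{\mathcal T_R\setminus\bigcup F_i}|u-v-W|^2\le\delta^2|\mathcal T_R|,\tag{3.1}$$
*then, for $p=1,2$ and all $f$ as in Section 2.2,*
$$N_p(f;R,r)\le\frac14\sum_iN_p(f;\mathsf C_i)+C_*\,\mu_r(R^*).\tag{3.2}$$

All terms of (3.2) scale in the same way. We therefore take $r=1$ and $\mathcal T_R=(0,\tau)\times B_A$.

### 3.1. The construction

The construction depends on a large integer $n$. Let $t_1=\tau/4$. The first cell is given by
$$K_0=[t_1/3,2t_1/3]\times\bar B_{a+5},\qquad F_0=(0,t_1)\times B_A,$$
with a small dyadic $h_0$ depending only on $d$, which is fixed in Step 5 below.

Everything else takes place during $(t_1,2t_1)$. We describe it in the moving coordinate $x-(t-t_1)v$, in which it does not depend on $v$.

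A *block* is an open cube of side $2l$, centred in $l\mathbb Z^d$, which meets $\bar B_a$. The blocks cover $\bar B_a$, and they lie in $B_{a+1/2}$ if $l$ is small. Sort them into $3^d$ classes according to their centres modulo $3l\mathbb Z^d$. Blocks of the same class have disjoint closures.

Divide $(t_1,2t_1)$ into $3^d$ equal *periods*, one for each class, and each period into three equal *phases*. Divide each block $S$ into $n^d$ equal *tiles* $Y$. Let $Y'\subset Y''\subset Y$ be the concentric open cubes obtained by shrinking $Y$ by the factors $1-2n^{-1/2}$ and $1-n^{-1/2}$. During the period of $S$ we proceed as follows.

* In the first and third phases, $W=0$. For each of these phases and each tile we introduce the cell with
$$K=(\text{closed middle third of the phase})\times\overline{Y'},\qquad F=(\text{open phase})\times Y'' .$$
Its length $h$ is dyadic and comparable to $ln^{-3/2}$, with a ratio depending only on $d$ and small enough for this to be a cell in the original coordinates.

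* In the second phase, $W$ is given in $S$ by Lemma 2.3. We require its flow map $\Phi$ to satisfy
$$\big||\Phi(Y)\cap Z|-n^{-d}|Z|\big|\le n^{-d-1}|Z|\qquad\text{for all tiles }Y,Z\subset S.\tag{3.3}$$
To achieve this, divide each tile into $n^d$ subcubes and send one of them to each tile.

We fix $l=l(d,\varepsilon)$ so small that $|W|\le\varepsilon$. This choice does not depend on $n$. Property (a) holds by construction.

### 3.2. The estimate

By Remark 2.1 it suffices to treat $p=2$. Let $\gamma=1/(4C)$, with $C$ the constant in (2.5). We claim that, for some $n$ and $\delta$, condition (3.1) together with
$$\sum_iN_2(f;\mathsf C_i)\le1,\qquad\mu_1(R^*)\le\delta\tag{3.4}$$
implies $\operatorname{osc}_2(f(t_1);B_a)\le\gamma$. By homogeneity the claim yields
$$\operatorname{osc}_2(f(t_1);B_a)\le\gamma\sum_iN_2(f;\mathsf C_i)+\gamma\delta^{-1}\mu_1(R^*),$$
and (3.2) then follows from (2.5).

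Suppose that the claim is false. For each large $n$, take a counterexample $(v,u,f)$ with $\delta=\delta_n$, where $\delta_n\to0$ is specified in Step 2. Below, $o(1)$ refers to $n\to\infty$, and we pass to subsequences freely. Since $\gamma<|B_a|\omega^2$, we have $\int_{R^*}|g|\le C\delta_n$.

**Step 1** (No concentration.) By (3.4), there is $t^*\in(0,t_1)$ with $\int_{B_{a+5}}\Delta^2_{h_0}f(t^*)\le Ch_0$. Subtract from $f$ the mean of $f(t^*)$ on $B_{a+5}$. Then (2.3) gives $\|f(t^*)\|^2_{L^2(B_{a+5})}\le C/h_0$.

Hence the averages of $f(t^*)$ over the balls $B_{h_0}(x)$, $x\in B_{a+4}$, are bounded by some $\Lambda=\Lambda(d,h_0)$. It follows that $(|f(t^*)|-\Lambda)_+^2\le\Delta^2_{h_0}f(t^*)$ on $B_{a+4}$. Lemma 2.2 gives
$$\int_{B_{a+2}}(|f(t)|-\Lambda)_+^2\le Ch_0+2\delta_n\qquad(0\le t\le\tau).\tag{3.5}$$
From now on we use the moving coordinate. By (3.5), $f(t)$ is bounded in $L^2(B_{a+1})$, uniformly in $n$ and $t\in[t_1,2t_1]$. In Steps 2–4, constants may depend on $h_0$ and $l$.

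**Step 2** (Conserved quantities.) Let $t_1\le s\le t\le2t_1$, and let $\phi$ be smooth with spatial support in $B_{a+1}$. Assume that, between times $s$ and $t$, we have $L_W\phi=0$, and $\nabla\phi=0$ on every $F_i$. Then, for every $1$-Lipschitz $\beta$,
$$\Big|\int\beta(f(t))\phi(t)-\int\beta(f(s))\phi(s)\Big|\le C\|\phi\|_{C^1}\,\delta_n^{1/2}.\tag{3.6}$$

To see this, assume $\beta(0)=0$, which is allowed because $\int\phi$ is constant in time. Mollify $\beta$ at scale $\delta_n^{1/2}$. This changes the left side by an admissible amount and gives $|\beta''|\le C\delta_n^{-1/2}$. Now test (2.4) with $\phi$. The three terms on its right side are controlled by (3.4) and the bound on $g$. The transport term is $\iint\beta(f)(u-v-W)\cdot\nabla\phi$, which is controlled by (3.1) and the $L^2$ bound.

For each tile fix $\phi_Y\in C_c^\infty(Y;[0,1])$ equal to $1$ on $Y''$. We shall use these functions in the first and third phases, and their backward transports by $W$ in the second. This finite family depends only on $n$. We choose $\delta_n\le1/n$ so small that the sum of $\|\phi\|_{C^1}\delta_n^{1/2}$ over the family is $o(1)$.

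**Step 3** (First and third phases.) Fix a block $S$ and one of these two phases. By (2.3) and (3.4), there is a time $t'$ in the phase at which
$$\sum_{Y\subset S}\operatorname{osc}_2(f(t');Y')\le C\,\frac{(l/n)^2}{h}\le Cn^{-1/2}.$$
Let $c_Y$ be the mean of $f(t')$ on $Y'$, and let $\pi=\sum_Yc_Y\mathbb 1_Y$. Both $\pi$ and $f(t')$ are bounded in $L^2(S)$, and $|S\setminus\bigcup Y'|=o(1)$. Thus $\|f(t')-\pi\|_{L^1(S)}=o(1)$.

Apply (3.6) with $\beta=|\cdot-c_Y|$ and $\phi=\phi_Y$, and sum over the tiles. Using the $L^2$ bound again on $S\setminus\bigcup Y''$, we obtain
$$\|f(t)-\pi\|_{L^1(S)}=o(1)\quad\text{uniformly in the closed phase.}\tag{3.7}$$

**Step 4** (One period.) Let $\pi^-$ and $\pi^+$, with values $c_Y^\pm$, be the functions given by Step 3 for the first and third phases. Apply (3.6) across the second phase, with $\beta(z)=z$ and final test function $\phi_Z$. Sum over the tiles $Z$. Replacing $\phi_Z$ by $\mathbb 1_Z$ costs $o(1)$ in total, by the $L^2$ bound. With (3.7), we get
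$$\sum_Z\Big|c_Z^+|Z|-\sum_Yc_Y^-\,|\Phi(Y)\cap Z|\Big|=o(1).$$
By (3.3), $\pi^+$ is within $o(1)$, in $L^1(S)$, of the mean of $\pi^-$. So at the end of the period $f$ converges in $L^1(S)$ to a constant $c_S$.

The same holds at the beginning of the period. Indeed, apply (3.6) across the whole period, with $\beta=|\cdot-c_S|$ and a fixed cutoff $\phi$ equal to $1$ on $S$ and supported in a small neighbourhood of $S$. At the beginning of the period this gives
$$\limsup_n\int_S|f-c_S|\le C\,|\operatorname{supp}\phi\setminus S|^{1/2},$$
and the right side can be made arbitrarily small.

**Step 5** (Conclusion.) Let $[s,t]$ be a period and $c\in\mathbb R$. Then
$$|f(t)-c|-|f(s)-c|\rightharpoonup0\quad\text{in }L^2(B_{a+1}).$$
On the blocks of that period this follows from Step 4, and outside their closures from (3.6). Going back through the periods, we find that $\int_S|f(t_1)-c_S|\to0$ for every block $S$.

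Overlapping blocks have the same constant. Hence $f(t_1)$ converges in $L^1(B_a)$ to a constant, and its truncation to $[-\Lambda,\Lambda]$ converges in $L^2(B_a)$ to a constant. By (3.5),
$$\limsup_n\ \operatorname{osc}_2(f(t_1);B_a)\le Ch_0,$$
where $C$ depends only on $d$. This is a contradiction once $h_0$ is fixed with $Ch_0<\gamma$. Proposition 3.1 is proved. ∎

## 4. Perturbed vector fields

Both theorems are invariant under rescaling of time. To prove density we may therefore fix $b\in\mathcal X$ with $\|b\|_\infty\le1/4$. We also fix $\varepsilon\le1/8$ and the corresponding $\delta$. In this section $f$ is smooth, and we omit it from the notation $N_1$.

### 4.1. One generation

**Lemma 4.1.** *There is $C_1=C_1(d,\varepsilon)$ with the following property. Given a cell $\mathsf C=(K,h,F)$ and $\eta\in(0,1)$, there are a smooth divergence-free $W$ with $|W|\le\varepsilon$, and finitely many cells $\mathsf C_0,\mathsf C_1,\dots$, such that:*

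* *$\operatorname{supp}W,F_0,F_1,\dots$ are pairwise disjoint subsets of $F$, and $|F_0|\le|F|/4$;*
* *if $u\in\mathcal X$, $\|u\|_\infty\le1/2$ and $|u-b-W|\le\delta/2$ on $F\setminus\bigcup F_i$, then*
$$N_1(\mathsf C)\le(1+\eta)\Big[N_1(\mathsf C_0)+\frac14\sum_{i\ge1}N_1(\mathsf C_i)+C_1\mu(F\setminus F_0)\Big]+\eta\,\mu(F).\tag{4.1}$$

**Proof.** Let $m=m(d,\eta)$ be a large power of two. Let $\ell\ll h$ be dyadic, and put $r=\ell/m$. We choose $\ell$ last; in particular all the sets below lie in $F$.

**Step 1** (Bad bricks.) For a brick $R$ of side $r$ with $R^*\subset\Omega$, let $v_R$ be the mean of $b$ on $\mathcal T_R$. Call $R$ *bad* if
$$\int_{\mathcal T_R}|b-v_R|^2>(\delta/2)^2|\mathcal T_R| ,$$
and let $Z$ be the union of the bad bricks. The territories are disjoint, and continuous functions are dense in $L^2$. Hence $\sum_R\int_{\mathcal T_R}|b-v_R|^2\to0$, and so $|Z|\to0$, as $\ell\to0$.

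We separate $Z$ from the rest by a gap which, near any given point, is present for only a small fraction of the time. Put $A'=10A+2$ and
$$\zeta(t,x)=\frac{\operatorname{dist}((t,x),Z)}{\ell}-\frac{\operatorname{dist}(t,\ell\mathbb Z)}{r},\qquad G=\{0<\zeta<A'\},$$
with $\zeta=+\infty$ if $Z$ is empty. The function $\zeta$ is nonpositive on $Z$, $1/\ell$-Lipschitz in space, and $2/r$-Lipschitz in space-time.

**Step 2** (Removing the gap.) Let $P=J\times Q$ be a brick of side $\ell$ meeting $K^h$. The first term of $\zeta$ varies by at most $3A$ on $P^*$, while the second has slope $\pm1/r$ in time. So the times at which $P^*$ meets $G$ form a set $J'\subset J$ with $|J'|\le Cr\le\ell/2$.

Use (2.5) with $t\in J'$, average over $s\in J\setminus J'$, and apply (2.3). This gives
$$N_1(P\cap G,\ell)\le\frac Cm\big[N_1(P^*\setminus G,\ell)+\mu(P^*)\big].$$
Let $K'$ be the closed space-time $2h$-neighbourhood of $K$. Sum over $P$ and use (2.1). For $m$ large we obtain
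$$N_1(\mathsf C)\le N_1(K^h,\ell)\le(1+\eta)N_1(K'\setminus G,\ell)+\eta\,\mu(F).\tag{4.2}$$

**Step 3** (The two sides of the gap.) Put
$$K_0=(K'\cap\{\zeta\le0\})^\ell,\qquad K_+=(K'\cap\{\zeta\ge A'\})^\ell .$$
By (2.1),
$$N_1(K'\setminus G,\ell)\le N_1(K_0,r)+N_1(K_+,r).\tag{4.3}$$
Let $F_0$ be the open $3Ar$-neighbourhood of $K_0$, and let $\mathsf C_0=(K_0,r,F_0)$. Then $F_0\subset\{\zeta<6A+1\}$, so $F_0$ lies within distance $Cm^2r$ of $Z$. Therefore $|F_0|\le C(d,m)|Z|\le|F|/4$ for small $\ell$.

If a brick $R$ of side $r$ meets $K_+$, then $\zeta\ge A'-1-4A=6A+1$ on $R^*$. Thus $R$ is not bad, and $R^*\subset F\setminus F_0$. Apply Proposition 3.1 to each such $R$, with $v=v_R$. Let $W$ be the sum of the resulting fields, and let $\mathsf C_1,\mathsf C_2,\dots$ be all the resulting cells.

The assumption on $u$ implies (3.1) for each of these bricks. Summing (3.2) and using bounded overlap, we get
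$$N_1(K_+,r)\le\frac14\sum_{i\ge1}N_1(\mathsf C_i)+C_1\mu(F\setminus F_0).$$
Together with (4.2) and (4.3), this proves (4.1). ∎

### 4.2. The iteration

**Proposition 4.2.** *There is $C_0=C_0(d,\varepsilon)$ with the following property. For every cell $\mathsf C=(K,h,F)$ there is $w\in\mathcal X$, vanishing outside $F$, with $|w|\le\varepsilon$, such that*
$$N_1(f;\mathsf C)\le C_0\int_F|L_uf|$$
*for all smooth $f$ and all $u\in\mathcal X$ with $\|u\|_\infty\le1/2$ and $\|u-b-w\|_{L^\infty(F)}\le\delta/2$.*

**Proof.** Apply Lemma 4.1 to $\mathsf C$, then to each resulting cell, and so on. In generation $j\ge0$ use $\eta_j=2^{-j-1}$. Let $w$ be the sum of all the fields $W$. Their supports are pairwise disjoint, so $w\in\mathcal X$ and $|w|\le\varepsilon$.

On the open set of a cell, outside the open sets of its children, $w$ equals the field $W$ of that cell. Hence (4.1) holds for every cell of the construction.

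Put $\Pi_j=\prod_{i\ge j}(1+\eta_i)$ and $\Gamma_j=2C_1+\sum_{i\ge j}\eta_i$. We claim that, for all $k\ge0$, every cell $\mathsf C'=(K',h',F')$ of any generation $j$ satisfies
$$N_1(\mathsf C')\le\Pi_j\big[\Gamma_j\,\mu(F')+2^{-k}|F'|\,\|\nabla f\|_\infty\big].$$
For $k=0$ this follows from (2.2). Assume it for $k$, and insert it for the children in (4.1). The inequalities
$$\tfrac14\Gamma_{j+1}+C_1\le\Gamma_{j+1},\qquad|F'_0|+\tfrac14\sum_{i\ge1}|F'_i|\le\tfrac12|F'|$$
give the claim for $k+1$. Letting $k\to\infty$ proves the proposition with $C_0=\Pi_0\Gamma_0$. ∎

Let $I_k=[2^{-k-1}T,2^{-k}T]$ for $k\ge0$. Consider the following property of a field $u\in\mathcal X$.

**(P)** *For all $k\ge0$ and $\kappa>0$ there is $h>0$ such that, for every smooth $f$, some time $t'\in I_k$ satisfies*
$$\int_{\mathbb T^d}\Delta^1_hf(t')\le\kappa\int_{I_k}\|L_uf\|_{L^1}\,dt .$$

We define $\mathcal U$ as the interior of the set of fields satisfying (P).

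**Corollary 4.3.** *The set $\mathcal U$ is dense in $\mathcal X$.*

**Proof.** Choose pairwise disjoint open intervals $I_{k,j}\subset I_k$, $j\ge1$. Consider the cells with $F=I_{k,j}\times\mathbb T^d$, with $K$ the closed middle third of $I_{k,j}$ times $\mathbb T^d$, and with a small $h\le|I_{k,j}|/(3C_0j)$. Let $w$ be the sum of the corresponding fields from Proposition 4.2. Then $|w|\le\varepsilon$.

If $\|u-b-w\|_\infty<\delta/2$, the cell with index $(k,j)$ gives (P) on $I_k$ with $\kappa=1/j$. Thus $b+w\in\mathcal U$. ∎

### 4.3. The weak solutions

Now let $b$ be any element of $\mathcal U$.

**Proof of Theorem 1.2, parts 1 and 2.** Choose $I_k\subset[0,t]$. By (P) and (2.3), there are $t'\in I_k$ and $c\in\mathbb R$ with
$$\|f(t')-c\|_{L^1}\le C(h,\kappa)\int_{I_k}\|L_bf\|_{L^1}.\tag{4.4}$$
Since $\big|\frac d{ds}\|f(s)-c\|_{L^1}\big|\le\|L_bf(s)\|_{L^1}$, part 1 follows.

If $\rho_0$ and $\rho_1$ have the same mean, part 1 shows that
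$$L_bf\longmapsto\int\rho_1f(t)-\int\rho_0f(0)$$
is a well-defined bounded functional on a subspace of $L^1((0,t)\times\mathbb T^d)$. By the Hahn–Banach theorem it is represented by some $\rho\in L^\infty$. The weakly continuous representative of $\rho$ is a solution with $\rho(0)=\rho_0$ and $\rho(t)=\rho_1$. We continue it after time $t$ by any bounded weak solution; one exists by mollification and compactness. ∎

The next lemma says that a completely mixed state can unmix almost completely.

**Lemma 4.4.** *For every $\kappa>0$ there are $\varphi:\mathbb T^d\to\{\pm1\}$ and a bounded weak solution $\sigma$ such that $\sigma=0$ on $[0,T/2]$, $\sigma(T)=\varphi$, and $\|\sigma\|_\infty\le1+2\kappa$.*

**Proof.** Let $\varphi_j$ be the Rademacher functions of $x_1$. Solve backwards from $\varphi_j$ at time $T$ along a regularisation of $b$, and extract a diagonal subsequence. This gives mean-zero solutions $\psi_j$ along $b$ with $|\psi_j|\le1$ and $\psi_j(T)=\varphi_j$. The regularised solutions are orthonormal at each time, and Bessel's inequality passes to the limit. Hence $\psi_j(t)\rightharpoonup0$ for every $t$.

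Take $h$ from (P) on $I_0$, and let a superscript $h$ denote averaging over balls of radius $h$. By the equation, the functions $\psi_j^h$ are equicontinuous in $(t,x)$. Therefore $\psi_j^h\to0$ uniformly.

Let $f$ be smooth and $e=\int_{I_0}\|L_bf\|_{L^1}$. With $t'$ and $c$ as in (P) and (4.4),
$$\Big|\int f(T)\varphi_j\Big|\le e+\Big|\int f(t')\psi_j(t')\Big|\le e+\|f(t')-f^h(t')\|_{L^1}+\|f(t')-c\|_{L^1}\|\psi_j^h\|_\infty .$$
For a large $j$, independent of $f$, the right side is at most $(1+2\kappa)e$. Put $\varphi=\varphi_j$, apply the Hahn–Banach theorem on $I_0$, and extend the solution by zero to $[0,T/2]$. ∎

**Proof of Theorem 1.2, part 4.** The functions $\theta_\pm=\frac12\big(1\pm\sigma/(1+2\kappa)\big)$ are nonnegative solutions with datum $1/2$. By the superposition principle [3, Theorem 8.2.1], each is the family of time marginals of a measure on integral curves.

Disintegrate these two measures with respect to the starting point, and let $U$ be the set where the disintegrations agree. Then
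$$|U|/2\le\int\min\{\theta_+(T),\theta_-(T)\}\le\kappa .$$
At least two integral curves start from almost every point outside $U$. Since $\kappa$ is arbitrary, the claim follows. ∎

## 5. Regularised vector fields

**Proposition 5.1.** *Let $b\in\mathcal X$, and let $\sigma$ be a bounded weak solution with $\|\sigma\|_\infty<1$. There are a regularisation $(b^n)$ of $b$ and solutions $\chi^n$ along $b^n$, with values in $\{\pm1\}$, such that $\chi^n(0)\rightharpoonup\sigma(0)$ and $\chi^n(T)\rightharpoonup\sigma(T)$.*

**Proof.** The solution $(1+\sigma)/2$ takes values in $[\kappa,1-\kappa]$ for some $\kappa>0$. Constants in this proof depend on $d$ and $\kappa$. Extend this solution constantly, and $b$ by zero, outside $[0,T]$, and mollify both in space-time. We obtain smooth $\theta,u,q$ with
$$\partial_t\theta+\operatorname{div}(u\theta+q)=0,\qquad\operatorname{div}u=0,\qquad\kappa\le\theta\le1-\kappa .$$
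Here $q$ is the commutator flux. It is bounded by $2\|b\|_\infty$ and tends to zero in $L^1$ with the mollification parameter.

By a diagonal argument, it suffices to prove the following for fixed $\theta,u,q$. Given sets $E_j$ with $\mathbb 1_{E_j}\rightharpoonup\theta(0)$, there are smooth divergence-free fields $u_j$ whose flows carry $E_j$ to sets with indicators converging weakly to $\theta(T)$, and such that
$$\limsup_j\|u_j-u\|_{L^1}\le C\|q\|_{L^1},\qquad\limsup_j\|u_j-u\|_\infty\le C(1+\|q\|_\infty).\tag{5.1}$$

**Step 1** (Resetting the microstructure.) Suppose that $\mathbb 1_{E_j}-\mathbb 1_{E_j'}\rightharpoonup0$. Divide the torus into cubes $S$ of side $l_j$, where $l_j\to0$ so slowly that
$$\sum_S\big||E_j\cap S|-|E_j'\cap S|\big|\to0 .$$
Up to errors of measure $o(1)$, both sets are then unions of much finer cubes, with the same number of them in each $S$. Apply Lemma 2.3 in each $S$. This carries $E_j$ to $E'_j$, up to measure $o(1)$, at speed at most $1$ and in time $Cl_j$.

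**Step 2** (A flux in one direction.) Let $\theta_0$ and $m$ be smooth functions on $\mathbb T^d$ such that $\theta_s=\theta_0-s\,\partial_1m$ takes values in $[\kappa/2,1-\kappa/2]$ for $0\le s\le1$.

On the strip $k/j\le x_2<(k+1)/j$, put $z=jx_2-k$ and evaluate $m$ and $\theta_s$ at $x_2=k/j$. Define
$$\Psi_j=\frac mj\min\Big\{\frac z{\theta_s},\frac{1-z}{1-\theta_s}\Big\},\qquad V_j=(\partial_2\Psi_j,-\partial_1\Psi_j,0,\dots,0),\qquad E_j(s)=\{z<\theta_s\}.$$
The function $\Psi_j$ vanishes on the edges of the strips, so it is Lipschitz and piecewise smooth. Thus $V_j$ is a divergence-free $BV$ field, with
$$\|V_j\|_{L^p}\le C\|m\|_{L^p}+o(1)\qquad\text{for }p=1,\infty .$$
On the moving interface $\Psi_j=m/j$. The condition for this interface to move with $V_j$ is therefore $\partial_s\theta_s+\partial_1m=0$, which holds. So $\mathbb 1_{E_j(s)}$ is a solution along $V_j$. Moreover $\mathbb 1_{E_j(s)}\rightharpoonup\theta_s$.

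For a divergence-free $BV$ field, solutions along a regularisation converge strongly [2]. We may therefore replace $V_j$ by a smooth field, compactly supported in time, changing the final set by measure $o(1)$. By Step 1, the initial sets may be any sequence whose indicators converge weakly to $\theta_0$. The other coordinate directions are treated in the same way.

**Step 3** (Composition.) Divide $[0,T]$ into short intervals $[t_0,t_0+h]$, with $h$ independent of $j$. Let $X$ be the flow of $u$ started at $t_0$. Then $\tilde\theta=\theta\circ X$ satisfies
$$\tilde\theta(t_0+h)=\theta(t_0)-\sum_{i=1}^d\partial_im_i,\qquad m=\int_{t_0}^{t_0+h}(DX)^{-1}(q\circ X)\,dt .$$
For small $h$ we have $|(DX)^{\pm1}|\le2$, and all the partial sums $\theta(t_0)-\sum_{i\le k}\partial_im_i$ take values in $[\kappa/2,1-\kappa/2]$.

Perform Step 2 in each direction in turn, during a time $h/(2d)$, preceding it each time by Step 1. Call the resulting field $\tilde V_j$ and its flow $Y_j$. The field
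$$u_j=u+(DX\,\tilde V_j)\circ X^{-1}$$
is smooth and divergence-free, and its flow is $X\circ Y_j$. It therefore carries sets converging weakly to $\theta(t_0)$ into sets converging weakly to $\theta(t_0+h)$.

Finally, $\|m\|_\infty\le2h\|q\|_\infty$ and $\|m\|_{L^1}\le2\int_{t_0}^{t_0+h}\|q\|_{L^1}$. Concatenating the intervals gives (5.1). ∎

**Proof of Theorem 1.2, part 3.** By part 2, there is a solution $\sigma_1$ on $[0,T/2]$ with $\|\sigma_1\|_\infty\le1/2$ and $\sigma_1(T/2)=0$, whose datum is a positive multiple of $\bar\rho-\int\bar\rho$. Thus $\alpha=\int\bar\rho\,\sigma_1(0)>0$.

Fix $\kappa>0$, and take $\sigma$ and $\varphi$ from Lemma 4.4. For $\lambda\in[-1,1]$, apply Proposition 5.1 to the solution equal to $\lambda\sigma_1$ on $[0,T/2]$ and to $\sigma/(1+3\kappa)$ on $[T/2,T]$.

Let $\rho^n$ be the solution along $b^n$ with datum $\bar\rho$. Along a subsequence, $\rho^n$ converges in $C([0,T];w^*\text{-}L^\infty)$ to a solution $\rho_\lambda$ of (IVP). Since $\rho^n$ and $\chi^n$ are carried by the same measure-preserving flow,
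$$\int\rho^n(T)\chi^n(T)=\int\bar\rho\,\chi^n(0)\to\lambda\alpha .$$
Since $\chi^n(T)$ and $\varphi$ take values in $\{\pm1\}$,
$$\|\chi^n(T)-\varphi\|_{L^1}=1-\int\chi^n(T)\varphi\to1-\frac1{1+3\kappa}\le3\kappa .$$
It follows that
$$\Big|\int\rho_\lambda(T)\varphi-\lambda\alpha\Big|\le3\kappa\|\bar\rho\|_\infty .$$
Values of $\lambda$ more than $6\kappa\|\bar\rho\|_\infty/\alpha$ apart therefore give different limits. As $\alpha$ does not depend on $\kappa$, there are infinitely many limits. ∎

## 6. Vanishing diffusivity

We return to the normalisation $\|b\|_\infty\le1/4$, with $\varepsilon$ and $\delta$ as in Proposition 3.1.

**Proposition 6.1.** *There is $C_2=C_2(d,\varepsilon)$ with the following property. Let $\mathsf C=(K,h,F)$ be a cell such that*
$$|b(z)-b(z')|\le\delta/2\qquad\text{for }z,z'\in F,\ |z-z'|\le3Ah.\tag{6.1}$$
*Then there is $w\in\mathcal X_{ae}$, vanishing outside $F$, with $|w|\le\varepsilon$, such that*
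$$N_2(\rho^\nu;\mathsf C)\le C_2\,\nu\int_F|\nabla\rho^\nu|^2\tag{6.2}$$
*for every $\nu>0$ and every solution of ($\nu$-IVP) along any $u\in\mathcal X$ with $\|u\|_\infty\le1/2$ and $\|u-b-w\|_{L^\infty(F)}\le\delta/2$.*

**Proof.** Apply Proposition 3.1 to every brick of side $h$ meeting $K$, with $v$ the mean of $b$ on its territory. The new cells inherit (6.1), so the procedure can be repeated indefinitely. Let $w$ be the sum of all the fields $W$. They have disjoint supports, so $|w|\le\varepsilon$.

There are finitely many cells in generation $j$, and the closures of their open sets have total measure at most $2^{-j}|F|$. Outside these closures, $w$ is a finite sum of smooth fields. Hence $w\in\mathcal X_{ae}$.

The function $\rho^\nu$ belongs to the class $p=2$ of Section 2.2, with $g=0$ and $q=\nu\nabla\rho^\nu$. For a cell with $h\le\nu$, (6.2) holds with constant $1$, by (2.2).

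For a cell with $h>\nu$, we have $\mu_h\le2\nu|\nabla\rho^\nu|^2$, and (6.1) implies (3.1) for each of its bricks. Summing (3.2) gives
$$N_2(\rho^\nu;\mathsf C)\le\frac14\sum_iN_2(\rho^\nu;\mathsf C_i)+C'\nu\int_F|\nabla\rho^\nu|^2,$$
where $C'=C'(d,\varepsilon)$ and the sum runs over the children. Their open sets are disjoint subsets of $F$, and their lengths are at most $h/2$. A finite induction proves (6.2) with $C_2=\max\{1,2C'\}$. ∎

**Proof of Theorem 1.3.** For part 1, let $b$ be continuous. Take $K=[T/3,2T/3]\times\mathbb T^d$ and $F=(T/4,3T/4)\times\mathbb T^d$, with $h$ so small that (6.1) holds. Let $\mathcal B$ be the ball of radius $\delta/2$ around $b+w$. It lies within distance $2\varepsilon$ of $b$.

We may assume that $\bar\rho$ has zero mean. For any field in $\mathcal B$, the monotonicity of the energy, (2.3) and (6.2) give
$$\|\rho^\nu(T)\|_{L^2}^2\le\frac3T\int_K|\rho^\nu|^2\le C''D_\nu,$$
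with $C''$ independent of the field, the datum and $\nu$. The energy identity then yields $\|\bar\rho\|_{L^2}^2\le(C''+2)D_\nu$.

For part 2, let $b\in\mathcal X_{ae}$. The points having a neighbourhood on which $b$ oscillates by less than $\delta/2$ form an open set $O$ of full measure. For each $k\ge1$, choose a finite union $K_k$ of bricks of equal side in $O\cap(\mathring I_k\times\mathbb T^d)$, with $|K_k|>(1-1/k)|I_k|$.

By compactness, $K_k$ is the compact set of a cell which satisfies (6.1) and whose open set lies in $\mathring I_k\times\mathbb T^d$. Let $w\in\mathcal X_{ae}$ be the sum of the corresponding perturbations. It suffices to prove the conclusion for every $u$ with $\|u-b-w\|_\infty<\delta/2$.

Suppose that $D_{\nu_n}\to0$ for such a field and some datum $\bar\rho$. Fix $k$. The set $K_k$ contains a set $J\times\bigcup_iQ_i$, where the $Q_i$ are finitely many non-overlapping cubes of total measure greater than $1-1/k$. By (2.3) and (6.2),
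$$\int_J\sum_i\operatorname{osc}_2(\rho^{\nu_n}(t);Q_i)\,dt\to0 .$$
Along a subsequence there are therefore times $t_n$ and constants $c_i$ with $\rho^{\nu_n}(t_n)\to c_i$ in $L^2(Q_i)$.

On the other hand, (2.4) gives, for smooth $\beta$ with bounded second derivative,
$$\Big|\int\beta(\rho^{\nu_n}(t_n))-\int\beta(\bar\rho)\Big|\le\|\beta''\|_\infty D_{\nu_n}\to0 .$$
So the law of $\bar\rho$ gives mass at least $1-1/k$ to the finite set $\{c_i\}$. Since $k$ is arbitrary, this law is purely atomic. ∎

## References

[1] N. Alon, F. R. K. Chung, R. L. Graham, Routing permutations on graphs via matchings, SIAM J. Discrete Math. 7 (1994).

[2] L. Ambrosio, Transport equation and Cauchy problem for BV vector fields, Invent. Math. 158 (2004).

[3] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2008.

[4] S. Armstrong, V. Vicol, Anomalous diffusion by fractal homogenization, Ann. PDE 11 (2025).

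[5] P. Bernard, Some remarks on the continuity equation, arXiv:1203.2895.

[6] F. Bouchut, G. Crippa, Uniqueness, renormalization, and smooth approximations for linear transport equations, SIAM J. Math. Anal. 38 (2006).

[7] J. Burczak, L. Székelyhidi Jr., B. Wu, Scalar anomalous dissipation and optimal regularity via iterated homogenization, arXiv:2604.13912.

[8] G. Ciampa, G. Crippa, S. Spirito, Smooth approximation is not a selection principle for the transport equation with rough vector field, Calc. Var. PDE 59 (2020).

[9] F. Cianfrocca, S. Modena, On some typicality and density results for nonsmooth vector fields and the associated ODE and continuity equation, J. Differential Equations 469 (2026).

[10] M. Colombo, G. Crippa, M. Sorella, Anomalous dissipation and lack of selection in the Obukhov–Corrsin theory of scalar turbulence, Ann. PDE 9 (2023).

[11] C. De Lellis, V. Giri, Smoothing does not give a selection principle for transport equations with bounded autonomous fields, Ann. Math. Québec 46 (2022).

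[12] N. Depauw, Non unicité des solutions bornées pour un champ de vecteurs BV en dehors d'un hyperplan, C. R. Math. Acad. Sci. Paris 337 (2003).

[13] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).

[14] T. D. Drivas, T. M. Elgindi, G. Iyer, I.-J. Jeong, Anomalous dissipation in passive scalar transport, Arch. Ration. Mech. Anal. 243 (2022).

[15] L. Galeati, F. Giovagnini, M. Sorella, Non-selection of Lagrangian trajectories in the zero-noise limit for a class of stochastic regularizations, arXiv:2606.07096.

[16] E. Hess-Childs, K. Rowan, A universal total anomalous dissipator, arXiv:2501.18526.

[17] L. Huysmans, E. S. Titi, Non-uniqueness and inadmissibility of the vanishing viscosity limit of the passive scalar transport equation, J. Math. Pures Appl. (2025).

[18] C. Li, Stability of anomalous dissipation for the forced three-dimensional Navier–Stokes equations under geometric perturbations, arXiv:2605.18126.

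[19] P.-L. Lions, Sur les équations différentielles ordinaires et les équations de transport, C. R. Acad. Sci. Paris 326 (1998).

[20] W. Orlicz, Zur Theorie der Differentialgleichung $y'=f(x,y)$, Bull. Acad. Polon. Sci. Sér. A (1932).

[21] J. Pitcho, On the lack of selection for the transport equation over a dense set of vector fields, arXiv:2404.19687.

[22] J. Pitcho, On the unique Markovian selection of integral curves of a vector field singular over a countable set of times, arXiv:2612.05812.

[23] A. I. Shnirelman, Generalized fluid flows, their approximation and applications, Geom. Funct. Anal. 4 (1994).
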